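\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rad}{\operatorname{rad}}

\begin{document}

\title[The Morita class of a finite abelian group]{On the Fusion Categories in the Morita Class of a Finite Abelian Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite abelian group $G$, the fusion categories Morita equivalent to $\Vect_G$ correspond to the orbits of the orthogonal group of $G\oplus\widehat G$ on its Lagrangian subgroups. These orbits were known for homocyclic groups. We give a complete set of invariants for every abelian $p$-group with $p$ odd. For exponent at most $p^5$ we list the categories and count them by a rational generating function which does not depend on the odd prime $p$. The bound is sharp: for exponent $p^6$ the number of categories can grow with $p$, and for exponent $p^7$ their classification is wild.
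\end{abstract}

\maketitle

\section*{Introduction}

Two complex fusion categories are Morita equivalent when one is the dual of the other with respect to an indecomposable module category, or equivalently when their centers are braided equivalent \cite[Thm.~3.1]{ENO3}. Among the simplest Morita classes are those of the categories $\Vect_G$ of vector spaces graded by a finite abelian group $G$. Every member of such a class is pointed, and the members correspond to the orbits of the orthogonal group $O(G\oplus\widehat G)$ on the Lagrangian subgroups of $G\oplus\widehat G$ \cite{ENO2,MN}. We denote the number of orbits by $o(G)$. Both the orthogonal group and the Lagrangian subgroups split over the primes, so we take $G$ to be a $p$-group.

When are two members of this Morita class tensor equivalent, and how many members are there? The formulas of Naidu \cite{Naidu} and Uribe \cite{Uribe} produce their groups and associators, but do not decide which of them coincide. Mason and Ng proved a conjugacy theorem for homocyclic Lagrangian subgroups \cite[Thm.~13.7]{MasonNg}. Recently Nikshych \cite[\S5]{Nikshych}, applying a classification of Zimmermann, solved the problem for $G=C_{p^n}^k$. In that case an orbit is determined by the abstract type of the Lagrangian subgroup, and $o(G)=\binom{k+\lfloor n/2\rfloor}{k}$. For groups with cyclic factors of different orders he found the possible types and lower bounds for $o(G)$, and he showed that the type no longer determines the orbit. The classification of the orbits in this case was left open.

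We regard a Lagrangian subgroup as a self-dual object in the category of pairs (group, subgroup). Classifying the objects of this category is an old problem of Birkhoff \cite{Birkhoff}. It has finite type up to exponent $p^5$ by Richman and Walker \cite{RW}, and it is wild from exponent $p^7$ on by Ringel and Schmidmeier \cite{RS1}. The reduction of forms modulo the radical, due to Quebbemann, Scharlau and Schulte \cite{QSS}, shows that for $p$ odd an orbit is determined by the underlying pair together with finitely many discriminants. To count orbits one must also find the self-dual indecomposable pairs and decide which choices of discriminants give the metric group $G\oplus\widehat G$. For exponent $p^5$ the answer is governed by the cycles of a graph with eight edges.

Our main result is Theorem \ref{main}. For a partition $\lambda$ put $G_\lambda=\prod_i C_{p^{\lambda_i}}$ and $t^\lambda=\prod_i t_{\lambda_i}$. For $p$ odd the theorem gives
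\begin{equation}\label{GF}
\sum_{\lambda_1\le 5}o(G_\lambda)\,t^\lambda=
\frac{(1+t_3t_5+2t_1t_3t_5)^2\,(1+t_2t_4+t_2t_5+t_2t_4t_5)^2}{D},
\end{equation}
where
\begin{align*}
D={}&(1-t_1)(1-t_2)^2(1-t_3)^2(1-t_4)^3(1-t_5)^3\\
&\cdot(1-t_1t_3)(1-t_1t_4)(1-t_1t_5)^2(1-t_2t_4)^2(1-t_2t_5)^3(1-t_3t_5)^4\\
&\cdot(1-t_1t_3t_5)^2(1-t_2t_3t_5)(1-t_2t_4t_5)(1-t_2t_5^2).
\end{align*}
It also shows that $o(C_{p^6}\times C_{p^4}\times C_{p^2})\ge p/2$. For exponent $p^7$ it shows that the problem contains the classification of pairs of matrices up to simultaneous conjugation, so that a list of normal forms cannot be expected in general.

These last two statements hold for all primes. For $p=2$ and exponent at most $2^5$ we prove that there are finitely many building blocks, but we do not obtain an exact count. Nor do we obtain one for exponent $p^6$. Some examples are computed in \S\ref{examples}.

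\section{Preliminaries}

\subsection{Metric groups and Lagrangian pairs}
A \emph{metric group} is a finite abelian group $A$ with a quadratic form $q:A\to\Q/\Z$ whose bilinear form $b(x,y)=q(x+y)-q(x)-q(y)$ is non-degenerate. A subgroup $L$ is \emph{Lagrangian} if $q|_L=0$ and $|L|^2=|A|$; then $L=L^\perp$. We call $(A,q,L)$ a \emph{Lagrangian pair}, and we write $\perp$ for orthogonal sums. A metric group is \emph{hyperbolic} if it is isometric to $G\oplus\widehat G$ with $q(g,\chi)=\chi(g)$, where $\widehat G=\Hom(G,\Q/\Z)$. From now on all groups are $p$-groups.

Suppose that $p$ is odd. Then $b$ determines $q$, and $L$ is Lagrangian if and only if $L=L^\perp$. Write $\langle u/p^a\rangle$ for the group $\Z/p^a$ with $b(1,1)=u/p^a$. Every metric group is an orthogonal sum of such groups. It is determined by the number $r_a$ of summands of each order $p^a$ and by the products $d_a\in\F_p^\times/\F_p^{\times2}$ of their coefficients $u$ \cite{Wall}. It is hyperbolic exactly when
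\begin{equation}\label{hyp}
r_a\ \text{is even and}\ d_a=(-1)^{r_a/2}\quad\text{for all }a.
\end{equation}

\subsection{Fusion categories with pointed center}
Let $\CC(A,q)$ be the pointed braided category associated to a metric group. A Lagrangian subgroup $L$ defines a commutative algebra $\bigoplus_{l\in L}l$ in $\CC(A,q)$. Its modules form a pointed fusion category $\CC(A,q,L)$ with group $A/L$. The following dictionary is well known.

\begin{proposition}\label{dictionary}
The assignment $(A,q,L)\mapsto\CC(A,q,L)$ is a bijection between isometry classes of Lagrangian pairs and tensor equivalence classes of fusion categories with pointed center. It takes orthogonal sums to Deligne products. The category $\CC(A,q,L)$ is Morita equivalent to $\Vect_G$ if and only if $(A,q)$ is isometric to $G\oplus\widehat G$.
\end{proposition}

\begin{proof}
A fusion category is the category of modules over the canonical Lagrangian algebra in its center, and every Lagrangian algebra arises in this way \cite[\S4.2]{DMNO}. Up to isomorphism, the Lagrangian algebras in $\CC(A,q)$ are the ones described above. The braided equivalences between the categories $\CC(A,q)$ induce precisely the isometries \cite{JS}. The last assertion follows from \cite[Thm.~3.1]{ENO3}.
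\end{proof}

Thus $o(G)$ is the number of isometry classes of Lagrangian pairs whose metric group is isometric to $G\oplus\widehat G$.

\subsection{Subgroup embeddings}
An \emph{embedding} is a pair $X=(V,U)$ consisting of a finite abelian $p$-group $V$ and a subgroup $U$. Its \emph{type} $\lambda(X)$ is the partition with $V\cong G_{\lambda(X)}$. A morphism $(V,U)\to(V',U')$ is a homomorphism $V\to V'$ which maps $U$ into $U'$.

In this additive category idempotents split and endomorphism rings are finite, so the Krull--Schmidt theorem holds. For $X$ indecomposable the ring $\End(X)$ is local, and its residue ring is a finite field $\F_X$. We write $\rad$ for the radical of the category. A morphism is invertible if and only if it is invertible modulo $\rad$.

The \emph{dual} of $X$ is $X^\vee=(\widehat V,U^\perp)$, and we identify $X^{\vee\vee}$ with $X$. A \emph{form} on $X$ is an isomorphism $h:X\to X^\vee$ with $h^\vee=h$. This is the same as a non-degenerate symmetric bilinear form on $V$ for which $U=U^\perp$. Every Lagrangian pair therefore gives a form on its \emph{underlying embedding} $(A,L)$. For $p$ odd, Lagrangian pairs and embeddings with a form are the same thing.

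\subsection{Hyperbolic pairs}
An embedding $X=(V,U)$ defines the Lagrangian pair
$$H(X)=(V\oplus\widehat V,\ q,\ U\oplus U^\perp),\qquad q(v,\chi)=\chi(v),$$
whose underlying embedding is $X\oplus X^\vee$. We have $H(X\oplus Y)=H(X)\perp H(Y)$ and $H(X^\vee)\cong H(X)$. The Krull--Schmidt theorem then gives
\begin{equation}\label{H}
H(X)\cong H(Y)\iff X\oplus X^\vee\cong Y\oplus Y^\vee .
\end{equation}

The category associated to $H(X)$ is the dual of $\Vect_V$ with respect to the module category $\Vect_{V/U}$ \cite[\S10]{ENO2}. Let $F$ be a $2$-cocycle for the extension $0\to U\to V\to V/U\to0$. By \cite[\S3]{Uribe}, this dual has group $V/U\times\widehat U$ and associator
\begin{equation}\label{cocycle}
\omega\big((k_1,\rho_1),(k_2,\rho_2),(k_3,\rho_3)\big)=\exp\big(2\pi i\,\rho_1(F(k_2,k_3))\big).
\end{equation}

\section{The Lagrangian pairs over a given embedding}

In this section we adapt the method of \cite{QSS} to embeddings. The proofs are short and we include them.

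\subsection{Orthogonal decompositions}

\begin{lemma}\label{blocks}
For every prime $p$, each Lagrangian pair is an orthogonal sum of Lagrangian pairs whose underlying embeddings have at most two indecomposable summands.
\end{lemma}

\begin{proof}
Write the underlying embedding as a sum $X=\bigoplus X_i$ of indecomposables. Let $h_{ij}:X_j\to X_i^\vee$ be the components of the form, so that $h_{ji}=h_{ij}^\vee$. If some $h_{ii}$ is invertible, put $Y=X_i$. Otherwise use $1=\sum_j(h^{-1})_{1j}h_{j1}$ in the local ring $\End(X_1)$ to find $j\ne1$ with $h_{j1}$ invertible, and put $Y=X_1\oplus X_j$.

In both cases the restriction $h_Y$ of $h$ is invertible modulo $\rad$, hence invertible. If $\iota:Y\to X$ is the inclusion, the idempotent $\iota h_Y^{-1}\iota^\vee h$ splits $X$ as the direct sum of $Y$ and its orthogonal complement. Both summands are Lagrangian pairs, and we conclude by induction.
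\end{proof}

\subsection{Discriminants}
Let $p$ be odd, and let $X$ be indecomposable with an isomorphism $\varphi:X\to X^\vee$. Since $\End(X)$ is local, one of the maps $\varphi\pm\varphi^\vee$ is an isomorphism. We may therefore fix an isomorphism $h_X:X\to X^\vee$ with $h_X^\vee=\epsilon_Xh_X$, where $\epsilon_X=\pm1$. The involution $f\mapsto h_X^{-1}f^\vee h_X$ of $\End(X)$ induces an automorphism $\sigma_X$ of $\F_X$, which does not depend on $h_X$.

If $\sigma_X=1$, then $\epsilon_X$ does not depend on $h_X$ either. In that case we call $X$ \emph{orthogonal} if $\epsilon_X=1$ and \emph{symplectic} if $\epsilon_X=-1$.

Now let $h$ be a form on an arbitrary embedding $Y$. The dimension of the $\F_X$-vector space $M_X=\Hom(X,Y)/\rad$ is the multiplicity $m_X$ of $X$ in $Y$. This space carries the non-degenerate $\epsilon_X$-hermitian form
\begin{equation}\label{reduced}
(f,g)\longmapsto h_X^{-1}f^\vee h\,g \pmod{\rad}.
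\end{equation}
For $X$ orthogonal this form is symmetric and bilinear. Its determinant $\delta_X\in\F_X^\times/\F_X^{\times2}$ will be called the \emph{$X$-discriminant} of $(Y,h)$.

\begin{theorem}\label{invariants}
Let $p$ be odd. An embedding $Y=\bigoplus X^{m_X}$ underlies a Lagrangian pair if and only if $m_X=m_{X^\vee}$ for all $X$ and $m_X$ is even for all symplectic $X$. Two Lagrangian pairs are isometric if and only if they have the same multiplicities $m_X$ and the same discriminants $\delta_X$. The discriminants of the orthogonal $X$ with $m_X>0$ can be prescribed arbitrarily.
\end{theorem}

\begin{proof}
We first show that reduction modulo $\rad$ is a bijection on isometry classes of forms on $Y$. It is surjective, because a symmetric isomorphism modulo $\rad$ can be lifted to a morphism $h$, which can then be replaced by $(h+h^\vee)/2$.

For injectivity, let $h,h'$ be forms which are isometric modulo $\rad$. Then there is an automorphism $g$ with $g^\vee h'g=h(1+r)$ and $r\in\rad$. Symmetry gives $r^\vee h=hr$. Since $r$ is nilpotent, the binomial series $s=(1+r)^{1/2}$ is a polynomial in $r$ with coefficients in $\Z[1/2]$. Hence $s^\vee h=hs$, and
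$$s^\vee hs=hs^2=g^\vee h'g .$$
So $h$ and $h'$ are isometric.

Modulo $\rad$ there are no non-zero morphisms between non-isomorphic indecomposables. A form therefore splits into one part for each set $\{X,X^\vee\}$. If $X\not\cong X^\vee$, this part is an invertible $m_{X^\vee}\times m_X$ matrix over $\F_X$, and any two such parts are isometric. If $X\cong X^\vee$, it is the form \eqref{reduced}.

Over a finite field of odd characteristic the non-degenerate forms are classified as follows. For $\sigma_X\ne1$ there is one in each dimension. There is one alternating form in each even dimension and none in odd dimension. There are two symmetric forms in each positive dimension, distinguished by the determinant. The theorem follows.
\end{proof}

\section{The Morita class of $\Vect_G$}

\subsection{The indecomposable embeddings of exponent at most $p^5$}\label{list}
We use the following result of Richman and Walker \cite{RW} (see also \cite{Kvamme}): \emph{for every prime $p$ there are exactly $50$ isomorphism classes of indecomposable embeddings $(V,U)$ with $p^5V=0$.} We need explicit representatives, together with their duals and their forms. Below, $x,y,z$ generate the cyclic summands of $V$ in order of decreasing size.

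\smallskip
\noindent\emph{Rank one.} For type $(a)$ we have the embeddings $U=\langle p^ix\rangle$ with $0\le i\le a$. This gives $20$ embeddings. Duality replaces $i$ by $a-i$, and for $2i=a$ the subgroup is Lagrangian in $\langle1/p^a\rangle$.

\smallskip
\noindent\emph{Rank two.} For type $(a,b)$ take
$$U=\langle p^sx+p^iy,\ p^ky\rangle,\qquad 0\le i<k\le b,\quad i<s<i+a-b .$$
This group has exponent $p^{a-s}$ and order $p^{a-s+b-k}$, and $i$ is the largest integer with $U\subset p^iV$. Hence the triple $(i,k,s)$ is an isomorphism invariant.

The embedding is indecomposable. Otherwise $U=\langle p^\alpha x'\rangle\oplus\langle p^\beta y'\rangle$ for another basis $x',y'$ of $V$, with $\min(\alpha,\beta)=i$ and $\max(a-\alpha,b-\beta)=a-s$. This forces $\beta=i$ and $\alpha=s$, which gives the wrong order for $U$. There are $(a-b-1)\binom{b+1}{2}$ such embeddings of type $(a,b)$, and $21$ in total.

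With respect to $\langle1/p^a\rangle\perp\langle-1/p^b\rangle$, the orthogonal complement of $U$ is the subgroup with parameters $(b-k,\ b-i,\ a-s+i-k)$. Indeed, the generators pair to zero and the two orders multiply to $p^{a+b}$. So the embedding is self-dual exactly when $i+k=b$ and $2s=a-b+2i$, and then $U$ is Lagrangian for this form. This happens once for each of the types $(3,1)$, $(4,2)$, $(5,1)$, and twice for $(5,3)$.

\smallskip
\noindent\emph{Rank three.} Consider the following five embeddings.
$$
\begin{array}{c|l|c|c}
\text{type}&U&|U|&|V/U|\\ \hline
(5,3,1)&\langle p^2x+py+z\rangle&p^3&p^6\\
(5,3,1)&\langle p^2x+py+z,\ p^2y\rangle&p^4&p^5\\
(5,3,2)&\langle p^2x+z,\ p^2y+pz\rangle&p^4&p^6\\
(5,4,2)&\langle py+z,\ p^3x+pz\rangle&p^5&p^6\\
(5,5,2)&\langle px+z,\ p^3y+pz\rangle&p^6&p^6
\end{array}
$$

\begin{lemma}\label{rank3}
These embeddings are indecomposable, with residue field $\F_p$.
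\end{lemma}

\begin{proof}
Let $\varphi$ be an endomorphism. Let $\alpha,\beta,\gamma\in\F_p$ be the coefficients modulo $p$ of $x,y,z$ in $\varphi(x),\varphi(y),\varphi(z)$ respectively. It suffices to show that $\varphi$ is triangular on $V/pV$ and that $\alpha=\beta=\gamma$. In the first four rows triangularity is automatic, since $x,y,z$ have different orders.

In the first two rows put $u=p^2x+py+z$ and $W=\langle p^3x,p^2y\rangle$. Then $U\subset\langle u\rangle+W$, and $\varphi(u)\equiv\alpha p^2x+\beta py+\gamma z$ modulo $W$. Hence $\alpha=\beta=\gamma$.

In the other rows let $u,v$ be the two generators of $U$ in the order shown, and write
$$\varphi(u)=mu+nv,\qquad \varphi(v)=m'u+n'v .$$
In each case the coefficient of $z$ in $\varphi(u)$ gives $m\equiv\gamma$ modulo $p$. The coefficient of $z$ in $\varphi(v)$ gives $m'+pn'\equiv p\gamma$ modulo $p^2$. We will see that $p^2\mid m'$, so that $n'\equiv\gamma$ modulo $p$.

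For type $(5,3,2)$, let $p\delta$ be the coefficient of $y$ in $\varphi(z)$. The coefficients of $x$ and $y$ in $\varphi(u)$ give $m\equiv\alpha$ and $\delta\equiv0$ modulo $p$. Those in $\varphi(v)$ give $p^2\mid m'$ and $n'\equiv\beta+\delta\equiv\beta$.

For type $(5,4,2)$, the coefficient of $y$ in $\varphi(u)$ gives $m\equiv\beta$. The coefficients of $y$ and $x$ in $\varphi(v)$ give $p^2\mid m'$ and $n'\equiv\alpha$.

For type $(5,5,2)$, the coefficient of $x$ in $\varphi(u)$ gives $m\equiv\alpha$. The coefficient of $y$ in $\varphi(u)$ shows that $p^2$ divides the coefficient of $y$ in $\varphi(x)$, which gives triangularity. The coefficients of $x$ and $y$ in $\varphi(v)$ give $p^2\mid m'$ and $n'\equiv\beta$.
\end{proof}

Duality exchanges $|U|$ and $|V/U|$. Hence the five rows and the duals of the first four are nine pairwise non-isomorphic embeddings. The subgroup in the last row is Lagrangian for the form
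\begin{equation}\label{552}
b(x,x)=-p^{-4},\qquad b(x,y)=-p^{-5},\qquad b(z,z)=p^{-2},
\end{equation}
where the other products of generators are zero. For $p$ odd the summand $\langle x,y\rangle$ of this metric group is hyperbolic, by \eqref{hyp}.

We have found $20+21+9=50$ indecomposable embeddings, so the list is complete. Each of the eight self-dual ones has been given a form, which we take as $h_X$. Their residue field is $\F_p$; in ranks one and two this is because the coefficient of $x$ in $\varphi(x)$ defines a ring homomorphism $\End(X)\to\F_p$. We have proved the following.

\begin{proposition}\label{table}
The indecomposable embeddings of exponent at most $p^5$ form $21$ pairs $\{X,X^\vee\}$ with $X\not\cong X^\vee$ and $8$ self-dual embeddings. For $p$ odd all the self-dual ones are orthogonal. Their types are as follows.
$$
\begin{array}{c|cccccccc}
\text{type}&(1)&(2)&(3)&(4)&(5)&(3,1)&(4,1)&(5,1)\\ \hline
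\text{pairs}&1&1&2&2&3&0&1&1\\
\text{self-dual}&0&1&0&1&0&1&0&1
\end{array}
$$
$$
\begin{array}{c|ccccccc}
\text{type}&(4,2)&(5,2)&(5,3)&(5,3,1)&(5,3,2)&(5,4,2)&(5,5,2)\\ \hline
\text{pairs}&1&3&2&2&1&1&0\\
\text{self-dual}&1&0&2&0&0&0&1
\end{array}
$$
\end{proposition}

\subsection{Counting the orbits}
Let $p$ be odd, and fix a non-square $\nu$ modulo $p$. By Theorem \ref{invariants} and Proposition \ref{table}, every Lagrangian pair of exponent at most $p^5$ is isometric to exactly one orthogonal sum of the pairs
\begin{equation}\label{37}
\begin{array}{ll}
H(X)&\text{for the $21$ sets }\{X,X^\vee\},\\[2pt]
(X,h_X),\ (X,\nu h_X)&\text{for the $8$ self-dual }X,
\end{array}
\end{equation}
in which each $(X,\nu h_X)$ occurs at most once. It remains to decide when the metric group of such a sum is hyperbolic.

Let $X$ be self-dual and let $u$ be a unit. By \S\ref{list}, up to a hyperbolic summand the metric group of $(X,uh_X)$ is
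\begin{equation}\label{edge}
\langle u/p^a\rangle\perp\langle-u/p^b\rangle\qquad\text{for some }a>b\ge0,
\end{equation}
where the second term is omitted if $b=0$. Define a graph $\Gamma$ on the vertices $0,1,\dots,5$ by regarding $X$ as an edge between $a$ and $b$. The edges are
$$
\begin{array}{c|ccccccc}
\text{type of }X&(3,1)&(5,1)&(5,3)\text{, twice}&(4)&(4,2)&(2)&(5,5,2)\\ \hline
\text{end points}&3,1&5,1&5,3&4,0&4,2&2,0&2,0
\end{array}
$$
So $\Gamma$ consists of two disjoint triangles, each with one doubled edge. Let $Z(\Gamma)$ be its cycle space over $\F_2$. This is the group of all sets of edges which have even degree at every vertex.

\begin{lemma}\label{cycles}
Fix multiplicities $m=(m_X)$ for the eight self-dual embeddings. The embedding $\bigoplus X^{m_X}$ has a form with hyperbolic metric group if and only if $\tau=\{X: m_X\text{ odd}\}$ lies in $Z(\Gamma)$. In that case the number of isometry classes of such forms equals the number of $\sigma\in Z(\Gamma)$ with $m_X>0$ for all $X\in\sigma$.
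\end{lemma}

\begin{proof}
By \eqref{edge}, the ranks $r_1,\dots,r_5$ are even if and only if $\tau$ has even degree at the vertices $1,\dots,5$. Its degree at $0$ is then even as well. This proves necessity.

Suppose that $\tau\in Z(\Gamma)$. The metric group of $(X,h_X)\perp(X,-h_X)$ is hyperbolic, and we use this form on all but at most one copy of each $X$. Orient $\tau$ so that as many edges enter each vertex as leave it. On the remaining copy of $X\in\tau$ use $\pm h_X$, choosing the sign so that the coefficient in \eqref{edge} is $+1$ at the head and $-1$ at the tail. The resulting metric group satisfies \eqref{hyp}.

Any other form is obtained, up to isometry, by multiplying $\delta_X$ by $\nu$ for all $X$ in a unique subset $\sigma$ of $\{X:m_X>0\}$. By \eqref{edge}, this multiplies $d_a$ by $\nu^{\deg_\sigma(a)}$. Hence \eqref{hyp} is preserved exactly when $\sigma\in Z(\Gamma)$.
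\end{proof}

\begin{proposition}\label{count}
Formula \eqref{GF} holds for every odd prime $p$.
\end{proposition}

\begin{proof}
Give a Lagrangian pair with metric group $G_\lambda\oplus\widehat G_\lambda$ the weight $t^\lambda$. The summands $H(X)$ in \eqref{37} are hyperbolic and can be added freely. Each of the $21$ contributes a factor $(1-t^{\lambda(X)})^{-1}$.

For $X$ self-dual put $z_X=(t^{\lambda(X)})^{1/2}$, and for a set $\sigma$ of edges put $z^\sigma=\prod_{X\in\sigma}z_X$. By Lemma \ref{cycles}, the self-dual embeddings contribute
$$
\sum_{\sigma,\tau\in Z(\Gamma)}\frac{z^\tau\,(z^{\sigma\setminus\tau})^2}{\prod_X(1-z_X^2)}
=\sum_{\sigma,\tau\in Z(\Gamma)}\frac{z^\sigma z^{\sigma+\tau}}{\prod_X(1-z_X^2)}
=\frac{\big(\sum_{\sigma\in Z(\Gamma)}z^\sigma\big)^2}{\prod_X(1-t^{\lambda(X)})}.
$$
Each component of $\Gamma$ has three non-empty cycles, namely the doubled edge and the two triangles. Their weights are $t_3t_5$, $t_1t_3t_5$, $t_1t_3t_5$ on the vertices $\{1,3,5\}$. They are $t_2t_5$, $t_2t_4$, $t_2t_4t_5$ on the vertices $\{0,2,4\}$. This gives the numerator of \eqref{GF}. By Proposition \ref{table}, the product of the $29$ denominators is $D$.
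\end{proof}

\subsection{Exponents $p^6$ and $p^7$}\label{wild}
Here $p$ is any prime. The embeddings below are variants of Birkhoff's family \cite{Birkhoff} and of its wild extensions \cite{RS1}. We need them to remain distinct after adding their duals, and we need to control their size, so we give a direct construction.

Consider groups $V$ which are direct sums of cyclic groups of orders $p^7$, $p^6$, $p^4$ and $p^2$. Give the generators of these summands the degrees $-4$, $-3$, $-2$ and $-1$ respectively, and let multiplication by $p$ raise the degree by one. Let $F_jV$ be generated by the elements $p^ig$ of degree at least $j$, where $g$ runs over the generators. A homomorphism from a summand of order $p^n$ to one of order $p^{n'}$ raises degrees by at least the following amount.
$$
\begin{array}{c|cccc}
n\,\backslash\,n'&7&6&4&2\\ \hline
7&0&1&2&3\\
6&0&0&1&2\\
4&1&1&0&1\\
2&2&2&1&0
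\end{array}
$$
Hence all homomorphisms between such groups preserve the filtration. In particular the filtration does not depend on the chosen decomposition.

Multiplication by $p$ identifies $F_{-1}V/F_0V$ with $F_0V/F_1V$, and we call this vector space $E(V)$. It has one basis vector for each cyclic summand of $V$. Write $E(V)=E_7\oplus E_6\oplus E_4\oplus E_2$ according to the orders of the summands. By the table, homomorphisms preserve the subspaces $E_7$, $E_7\oplus E_6$, $E_4$ and $E_2$.

For $0\le e\le r$ let
$$V=\big((\Z/p^7)^e\oplus(\Z/p^6)^{r-e}\big)\oplus(\Z/p^4)^r\oplus(\Z/p^2)^r .$$
Then $F_{-1}V/F_1V$ is the sum of three copies of $(\Z/p^2)^r$. For $C\in M_r(\F_p)$ let $U_C\subset F_{-1}V$ be the preimage of
$$\big\{(v,\ v+pw,\ v+pCw)\ :\ v\in(\Z/p^2)^r,\ w\in\F_p^r\big\},$$
and put $X_C=(V,U_C)$.

\begin{lemma}\label{morphisms}
A morphism $X_C\to X_{C'}$ acts on $E(V)=(\F_p^r)^3$ as $(g,g,g)$, where $g$ preserves $\F_p^e\oplus0$ and $gC=C'g$.
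\end{lemma}

\begin{proof}
The morphism acts as $(g_1,g_2,g_3)$, with $g_1$ preserving $E_7=\F_p^e\oplus0$. The image of $U_C$ in $F_{-1}V/F_0V$ is the diagonal, so $g_1=g_2=g_3$. The image of $U_C\cap F_0V$ in $F_0V/F_1V$ is
\begin{equation}\label{gr0}
\{(v,\ v+w,\ v+Cw)\ :\ v,w\in\F_p^r\}.
\end{equation}
The elements of this space with first coordinate zero form the graph of $C$. Hence $gC=C'g$.
\end{proof}

\begin{proposition}\label{six}
The embeddings $X_c\oplus X_c^\vee$ with $r=1$, $e=0$ and $c\in\F_p$ fall into at least $p/2$ isomorphism classes.
\end{proposition}

\begin{proof}
By Lemma \ref{morphisms} the $X_c$ are pairwise non-isomorphic. An idempotent acts on $E(V)$ as $0$ or as $1$, so they are indecomposable. If $X_c\oplus X_c^\vee\cong X_{c'}\oplus X_{c'}^\vee$, then $X_{c'}$ is isomorphic to $X_c$ or to $X_c^\vee$. So each class contains at most two values of $c$.
\end{proof}

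Now take $r=2d$ and $e=d$. For $S,T\in M_d(\F_p)$ put $X(S,T)=X_C$, where
$$C(v,0)=(0,v),\qquad C(0,v)=(Sv,Tv).$$

\begin{proposition}\label{seven}
Let $X=X(S,T)$ and $X'=X(S',T')$. Then $X\oplus X^\vee\cong X'\oplus X'^\vee$ if and only if $(S,T)$ and $(S',T')$ are simultaneously conjugate.
\end{proposition}

\begin{proof}
Let $g$ be the matrix attached by Lemma \ref{morphisms} to a morphism $X\to X'$. We have $g(v,0)=(g_0v,0)$ for some $g_0$, and
$$g(0,v)=gC(v,0)=C'(g_0v,0)=(0,g_0v).$$
Thus $g=\mathrm{diag}(g_0,g_0)$, with $g_0S=S'g_0$ and $g_0T=T'g_0$. Conversely, an invertible $g_0$ satisfying these equations lifts to $GL_d(\Z/p^7)$. The lift, acting on the six blocks of size $d$ in $V$, is an isomorphism $X\to X'$. So $X\cong X'$ if and only if the two pairs of matrices are conjugate.

It remains to recover $X$ from $X\oplus X^\vee$. Call an embedding $(V',U')$ \emph{low} if $U'\subset F_{-1}V'$. Every summand of $X$ is low. We claim that the dual of a non-zero summand $Y=(V',U')$ of $X$ is not low.

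The idempotent defining $Y$ has $g_0\ne0$, so $V'$ has a cyclic summand of order $p^7$. In a cyclic group of that order, $F_{-1}$ has order $p^4$ and its annihilator in the dual group is $F_0$. If $Y^\vee$ were low, then by taking annihilators $U'$ would contain $F_0$ of this cyclic summand. The space \eqref{gr0} would then contain a vector $(v,0,0)$ with $0\ne v\in\F_p^d\oplus0$. This means that $Cv=v$, which is impossible because $C$ maps $\F_p^d\oplus0$ into $0\oplus\F_p^d$. The claim is proved.

Therefore $X$ is the sum of the low indecomposable summands of $X\oplus X^\vee$, and the proposition follows from the Krull--Schmidt theorem.
\end{proof}

\subsection{Classification theorem}
We now collect the results.

\begin{theorem}\label{main}
Let $G$ be an abelian group of order $p^m$.
\begin{enumerate}
\item Let $p$ be odd, and let $L,L'$ be Lagrangian subgroups of $A=G\oplus\widehat G$. The corresponding fusion categories are tensor equivalent if and only if the embeddings $(A,L)$ and $(A,L')$ are isomorphic and have the same discriminants $\delta_X$.
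\item Let $p$ be odd and $p^5G=0$. Every fusion category Morita equivalent to $\Vect_G$ is, in exactly one way, a Deligne product of the $37$ categories associated to \eqref{37} in which each $(X,\nu h_X)$ occurs at most once. The number $o(G)$ depends only on the type of $G$ and is given by \eqref{GF}.
\item There is a constant $c$ such that $o(G)\le(m+1)^c$ whenever $p=2$ and $2^5G=0$.
\item For every $p$, if $C_{p^6}\times C_{p^4}\times C_{p^2}$ is a direct factor of $G$, then $o(G)\ge p/2$.
\item For every $p$, suppose that $(C_{p^7}\times C_{p^6}\times C_{p^4}^2\times C_{p^2}^2)^d$ is a direct factor of $G$. Then the simultaneous conjugacy classes of pairs of $d\times d$ matrices over $\F_p$ inject into the tensor equivalence classes of fusion categories Morita equivalent to $\Vect_G$. In particular $o(G)\ge p^{d^2}$.
\end{enumerate}
Consequently, for every prime $p$, the maximum of $\log_p o(G)$ over the abelian groups of order $p^m$ lies between $\lfloor m/25\rfloor^2$ and $2m^2$.
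\end{theorem}

\begin{proof}
We use Proposition \ref{dictionary} throughout. Part (1) is Theorem \ref{invariants}, and part (2) follows from \eqref{37} and Proposition \ref{count}.

For (3), there are finitely many embeddings of exponent at most $2^5$ with at most two indecomposable summands, and each carries finitely many quadratic forms. Let $c$ be the number of non-zero Lagrangian pairs obtained in this way. By Lemma \ref{blocks}, a Lagrangian pair of order $2^{2m}$ is an orthogonal sum of at most $m$ of them.

For (4) and (5) write $G=V\times G'$, with $V$ as in \S\ref{wild}, and use the pairs $H(X)\perp H(G',0)$. The second summand cancels from the underlying embeddings by the Krull--Schmidt theorem. So Propositions \ref{six} and \ref{seven}, together with \eqref{H}, give the assertions. The number of conjugacy classes of pairs of matrices is at least $p^{2d^2}/|GL_d(\F_p)|\ge p^{d^2}$.

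The direct factor in (5) has order $p^{25d}$, which gives the final lower bound. For the upper bound, a Lagrangian subgroup is generated by $m$ elements of a group of order $p^{2m}$.
\end{proof}

The categories in (4) and (5) are explicit. For $G=V$ they have the associator \eqref{cocycle} of the extension $0\to U_C\to V\to V/U_C\to0$.

\section{Examples}\label{examples}
In this section $p$ is odd.

\subsection{Homocyclic groups and groups of exponent $p^3$}
Setting all variables except $t_n$ equal to zero in \eqref{GF} gives $(1-t_n)^{-\lfloor n/2\rfloor-1}$. This recovers Nikshych's value of $o(C_{p^n}^k)$ for $n\le5$. Setting $t_4=t_5=0$ gives
$$o\big(C_p^{\,a}\times C_{p^2}^{\,b}\times C_{p^3}^{\,c}\big)=(b+1)\sum_{j=0}^{\min(a,c)}(c-j+1).$$
For these groups the underlying embedding is a complete invariant, since the edges of $\Gamma$ of exponent at most $p^3$ contain no cycle.

\subsection{Groups of rank two}
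The values of $o(C_{p^a}\times C_{p^b})$ for $1\le b\le a\le5$ are as follows.
$$
\begin{array}{c|ccccc}
b\,\backslash\,a&1&2&3&4&5\\ \hline
1&1&2&3&4&5\\
2& &3&4&10&11\\
3& & &3&6&12\\
4& & & &6&9\\
5& & & & &6
\end{array}
$$

\subsection{The discriminants are needed}
Take $G=C_{p^4}\times C_{p^2}$. For a unit $u$ consider
$$A_u=\langle u/p^4\rangle\perp\langle-u/p^2\rangle\perp\langle-u/p^4\rangle\perp\langle u/p^2\rangle,$$
with generators $x,y,x',y'$ in this order, and let $L=\langle px+y,\ p^2x',\ py'\rangle$. The metric group $A_u$ is isometric to $G\oplus\widehat G$, and $L$ is Lagrangian.

The embedding $(A_u,L)$ does not depend on $u$. It is the sum of the self-dual embeddings of types $(4,2)$, $(4)$ and $(2)$, which form a triangle in $\Gamma$. The discriminant of the first summand is $u$. Thus $u=1$ and $u=\nu$ give two Lagrangian subgroups of $G\oplus\widehat G$ which are related by an automorphism of the group but not by an isometry. They account for two of the ten fusion categories in the Morita class of $\Vect_G$.

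\end{document}
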